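\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof that $r(4,t)=\Omega(t^3/\log^4 t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Ramsey number $r(4,t)$ is the least $N$ for which every $K_4$-free graph with $N$ vertices has $t$ pairwise non-adjacent vertices. We give a short, self-contained proof of the theorem of Mattheus and Verstraete that
\[ r(4,t)=\Omega\Bigl(\frac{t^3}{\log^4 t}\Bigr)\qquad\mbox{as } t\to\infty. \]
It uses no martingales and no eigenvalues. The tools are a $3\times 3$ determinant, Markov's inequality and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Ramsey's Theorem~\cite{R} says that a large graph cannot avoid both large cliques and large independent sets. Its quantitative form concerns the {\em Ramsey number} $r(s,t)$, the least $N$ for which every $K_s$-free graph with $N$ vertices has an independent set of size $t$. We consider the {\em off-diagonal} case, in which $s$ is fixed and $t$ grows.

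\medskip

The bound $r(s,t)=O(t^{s-1})$ of Erd\H{o}s and Szekeres~\cite{ES} was improved by a factor $(\log t)^{s-2}$ by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and Kim~\cite{K} showed that their bound has the right order when $s=3$. For $s=4$, work on random graphs by Spencer~\cite{Sp} and by Bohman and Keevash~\cite{BK} left the range
\[ \Omega\Bigl(\frac{t^{5/2}}{\log^2 t}\Bigr)\;\le\; r(4,t)\;\le\; O\Bigl(\frac{t^3}{\log^2 t}\Bigr). \]
Mattheus and Verstraete~\cite{MaV} showed that the correct exponent is $3$, as Erd\H{o}s had conjectured. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
For all sufficiently large $t$,
\[ r(4,t)>2^{-23}\,\frac{t^3}{\log^4 t}. \]
\end{theorem}

Several other proofs of a bound of this order are now known, and each gives something more. Han, Ihringer and Van Maldeghem~\cite{HIV} found optimally pseudorandom $K_4$-free graphs in the dual split Cayley hexagon, to which a spectral theorem of Mubayi and Verstraete~\cite{MuV} applies. Brada\v{c}~\cite{Br} proved $r(s,t)=\Omega(t^{s-1}/(\log t)^{2s-4})$ for every fixed $s\geq 3$, using the eigenvalues of polarity graphs, the expander mixing lemma and a container argument for sequences of flags. Very recently, Chen~\cite{Ch} and Shangguan~\cite{Sh} each proved $r(4,t)=\Theta(t^3/\log^2 t)$. Chen analyzes a random construction with a projective plane at every node of a binary tree, and Shangguan counts independent sets in a random graph built from the hexagon. The proof below needs neither spectral estimates nor an analysis over several scales.

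\medskip

It also handles several colors. Let $r_k(4;t)$ be the least $N$ for which every coloring of $E(K_N)$ with colors $1,\dots,k$ has a $K_4$ in some color $j<k$ or a $K_t$ in color $k$.

\begin{theorem}\label{thm:multi}
For fixed $k\ge 3$ and $t\to\infty$,
\[ r_k(4;t)=\Omega\Bigl(\frac{t^{2k-1}}{(\log t)^{4(k-1)}}\Bigr). \]
\end{theorem}

This implies the second theorem of~\cite{MaV}, which has $6(k-1)$ in place of $4(k-1)$. We do not claim the bound as new, since it can also be obtained by combining~\cite{HIV} with a theorem of He and Wigderson~\cite{HW}.

\medskip

The construction and the overall plan are those of Mattheus and Verstraete. The technical core of their paper is the proof that every large set of vertices in a certain random graph spans many edges. The number of edges is a quadratic function of the random choices, some of which have great influence on it. For this reason they sort the cliques of the underlying graph into three ranges of size, prove a structural dichotomy, and apply a martingale inequality in each case. Our contribution is to remove this part of the argument. We bound the number of edges from below in terms of the minimum of a family of {\em linear} functions of the random choices. Each of these has a binomial distribution, and one union bound controls them all. We are not aware of an earlier use of this device for the problem.

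\subsection{Organization}

Section~\ref{sec:geometry} describes a system of $q^3$ points and about $q^4$ lines in which any four pairwise intersecting lines include three concurrent ones. In Section~\ref{sec:graph}, which contains the new argument, we obtain from it a $K_4$-free graph $G_q$ in which all sets of at least $16q^2$ vertices have edge density $\Omega(1/q)$. In Section~\ref{sec:sampling} we count independent sequences in $G_q$ by a short induction and deduce Theorem~\ref{thm:main} by sampling. Theorem~\ref{thm:multi} is proved in Section~\ref{sec:multi}. None of the proofs relies on a result of the papers cited.

\medskip

Logarithms are natural. For a set $X$ of vertices in a graph, $e(X)$ is the number of edges with both ends in $X$.

\section{The Hermitian curve and O'Nan's theorem}\label{sec:geometry}

Let $q$ be a prime power and write $\bar x=x^q$ for $x\in\mathbb F_{q^2}$. This is an automorphism of order two with fixed field $\mathbb F_q$. The polynomials $x+\bar x$ and $x\bar x$ take values in $\mathbb F_q$ and have degrees $q$ and $q+1$. Counting roots shows that the first takes every value in $\mathbb F_q$ exactly $q$ times, and the second takes every non-zero value exactly $q+1$ times. Hence the affine {\em Hermitian curve}
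\[ P=\{(x,y)\in\mathbb F_{q^2}^2 : x\bar x=y+\bar y\} \]
has $q^3$ points. The point $(x,ax+b)$ lies in $P$ if and only if
\[ (x-\bar a)\overline{(x-\bar a)}=a\bar a+b+\bar b. \]
Let $L$ be the set of lines $y=ax+b$ for which the right side is non-zero. Then $L$ consists of $n=q^2(q^2-q)$ lines, each containing exactly $q+1$ points of $P$.

The next fact is due to O'Nan~\cite{O}. The determinant argument follows~\cite{MaV}.

\begin{proposition}\label{prop:onan}
If four distinct lines of $L$ pairwise meet in points of $P$, then three of them are concurrent.
\end{proposition}

\begin{proof}
Represent the point $(x,y)$ by any non-zero multiple of $(x,y,1)$, and put
\[ \sigma(u,v)=u_1\bar v_1-u_2\bar v_3-u_3\bar v_2, \]
so that $\sigma(u,u)=0$ whenever $u$ represents a point of $P$. Suppose no three of the lines are concurrent. Then the first three form a triangle, whose vertices are represented by a basis $u,v,w$ of $\mathbb F_{q^2}^3$. The fourth line is the zero set of a linear form $\phi$ and avoids these vertices, so we may rescale to get $\phi(u)=\phi(v)=\phi(w)=1$. It then meets the sides of the triangle in the points represented by $u-v$, $v-w$ and $w-u$.

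Since $u$, $v$ and $u-v$ represent points of $P$, expanding $\sigma(u-v,u-v)=0$ gives $\sigma(v,u)=-\sigma(u,v)$. The same holds for the other two pairs. So the Gram matrix $M$ of $u,v,w$ with respect to $\sigma$ has zero diagonal and
\[ \det M=\sigma(u,v)\sigma(v,w)\sigma(w,u)+\sigma(v,u)\sigma(w,v)\sigma(u,w)=0. \]
But $M=AJ\bar A^{\mathsf T}$, where $A$ has rows $u,v,w$ and $J$ is the matrix of $\sigma$. All three factors are invertible, a contradiction.
\end{proof}

\section{The $K_4$-free graph $G_q$}\label{sec:graph}

For every $\ell\in L$ and every $p\in\ell\cap P$, choose a color $\chi(p,\ell)\in\{0,1\}$ uniformly and independently. Form a graph on $L$ by joining two distinct lines $\ell,\ell'$ if they meet in a point $p\in P$ and $\chi(p,\ell)\ne\chi(p,\ell')$. This is an affine version of the graph in~\cite{MaV}, and random block constructions of this kind go back to Brown and R\"odl~\cite{BR}.

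The graph is $K_4$-free for every $\chi$. Indeed, by Proposition~\ref{prop:onan}, three lines of a $K_4$ would pass through one point. Two of them would have the same color at that point, and so would not be adjacent.

\begin{theorem}\label{thm:dense}
For every prime power $q\ge 2^9$ there is a $K_4$-free graph $G_q$ with $n=q^4-q^3$ vertices in which every set $X$ of at least $16q^2$ vertices satisfies
\[ e(X)\ge\frac{|X|^2}{16q}. \]
\end{theorem}

\subsection{Agreement with a coloring of the points}

For $X\subseteq L$ and $f:P\to\{0,1\}$, let $Z(X,f)$ be the number of pairs $(p,\ell)$ with $\ell\in X$, $p\in\ell\cap P$ and $\chi(p,\ell)=f(p)$. A set of $16q^2$ lines carries more than $16q^3$ random bits, while $f$ is described by only $q^3$ bits. We can therefore afford a union bound over all $f$.

\begin{lemma}\label{lem:agree}
If $q\ge 2^9$, then $\chi$ can be chosen so that $Z(X,f)\ge q|X|/4$ for every $f:P\to\{0,1\}$ and every $X\subseteq L$ with $|X|\ge 16q^2$.
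\end{lemma}

\begin{proof}
Fix $f$ and a set $X$ of size $j$. Then $Z=Z(X,f)$ counts the heads in $(q+1)j$ independent fair coin tosses. Markov's inequality for $3^{-Z}$ gives
\[ \mathbb P(Z\le qj/4)\le 3^{qj/4}(2/3)^{(q+1)j}\le(16/27)^{qj/4}\le e^{-qj/8}. \]
There are $2^{q^3}$ choices of $f$. As $q\ge 2^9$, there are at most $q^{4j}\le e^{qj/16}$ sets of size $j$. The probability that the conclusion fails is therefore at most
\[ 2^{q^3}\sum_{j\ge 16q^2}e^{-qj/16}\le 2^{q^3}\cdot 2e^{-q^3}<1. \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

Let $G_q$ be the graph given by a coloring $\chi$ as in Lemma~\ref{lem:agree}, and let $|X|\ge 16q^2$. The colors at a point $p\in P$ split the lines of $X$ through $p$ into two classes, possibly empty, of sizes $a_p\le b_p$. Let $f(p)$ be the color of the smaller class, with ties broken arbitrarily. Since Lemma~\ref{lem:agree} holds for all $f$ at once,
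\[ \sum_{p\in P}a_p=Z(X,f)\ge\frac{q|X|}{4}. \]
Two lines share at most one point, so each edge arises from exactly one $p$. By the Cauchy--Schwarz inequality,
\[ e(X)=\sum_{p\in P}a_pb_p\;\ge\;\sum_{p\in P}a_p^2\;\ge\;\frac1{q^3}\Bigl(\frac{q|X|}{4}\Bigr)^2=\frac{|X|^2}{16q}, \]
as required. \qed

\section{Sampling from $G_q$}\label{sec:sampling}

We now follow the strategy of Alon and R\"odl~\cite{AR} and Mubayi and Verstraete~\cite{MuV}: if a graph has few independent sets of size $t$, then a suitable random sample has none.

\subsection{Counting independent sequences}

Call a sequence of vertices {\em independent} if no two of its terms are adjacent; repeated terms are allowed. Let $i_t(X)$ be the number of independent sequences of length $t$ with all terms in $X\subseteq V(G_q)$. The next lemma is the maximum degree argument of Kleitman and Winston~\cite{KW} (see also~\cite{KLRS}), written as an induction.

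\begin{lemma}\label{lem:count}
Let $m=16q^2$ and $\kappa=32q\log q$. For every non-empty $X\subseteq V(G_q)$ and every integer $t$ with $0\le t\le m$,
\[ i_t(X)\le m^t|X|^{\kappa}. \]
\end{lemma}

\begin{proof}
We use induction on $x=|X|$, for all $t$ at once. If $x\le m$ or $t=0$, then $i_t(X)\le x^t\le m^t$. Otherwise, by Theorem~\ref{thm:dense}, some $v\in X$ has at least $x/(8q)$ neighbors in $X$. Let $Y$ be obtained from $X$ by deleting these neighbors. Then $v\in Y$, $|Y|<x$ and
\[ |Y|^\kappa\le e^{-\kappa/(8q)}x^\kappa=q^{-4}x^\kappa\le x^{\kappa-1}. \]
An independent sequence in $X$ either avoids $v$, or has $v$ in one of its $t\le m$ positions and all its other terms in $Y$. Hence
\[ i_t(X)\le i_t(X\setminus\{v\})+m\cdot i_{t-1}(Y)\le m^t\bigl((x-1)^\kappa+x^{\kappa-1}\bigr)\le m^tx^\kappa, \]
where the last step uses $(x-1)^\kappa\le(x-1)x^{\kappa-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

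Let $t$ be large, and let $q$ be the power of two with
\[ \frac{t}{256\log^2 t}<q\le\frac{t}{128\log^2 t}. \]
Then $q\ge 2^9$, $t\le m$ and $n^\kappa\le e^{128q\log^2 q}\le e^t$. By Lemma~\ref{lem:count}, a uniformly random sequence of $t$ vertices of $G_q$ is independent with probability at most
\begin{equation}\label{eq:prob}
\frac{m^tn^\kappa}{n^t}\le\Bigl(\frac{16e}{q^2-q}\Bigr)^t<\Bigl(\frac{128}{eq^2}\Bigr)^t,
\end{equation}
since $e^2<8(1-1/q)$.

Let $N=tq^2/128$, and choose $v_1,\dots,v_N\in V(G_q)$ uniformly and independently. Define a graph on $\{1,\dots,N\}$ by joining $i$ and $j$ when $v_i$ and $v_j$ are adjacent in $G_q$. It is $K_4$-free because $G_q$ is. There are $\binom Nt\le(eN/t)^t=(eq^2/128)^t$ sets of size $t$, so by~\eqref{eq:prob} the expected number of independent ones is less than $1$. Some outcome has none, and so
\[ r(4,t)>N>2^{-23}\,\frac{t^3}{\log^4 t}, \]
as claimed. \qed

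\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

We overlay independent samples, in the manner of~\cite{AR,HW}. Keep $q$ as above, and let $N=t(q^2/128)^{k-1}$. Choose $k-1$ independent uniformly random maps $g_1,\dots,g_{k-1}$ from $\{1,\dots,N\}$ to $V(G_q)$. Color each pair with the least $j$ such that $g_j$ maps it to an edge of $G_q$, or with $k$ if there is no such $j$. The first $k-1$ color classes are $K_4$-free. By~\eqref{eq:prob}, the expected number of copies of $K_t$ in color $k$ is less than
\[ \Bigl(\frac{eN}{t}\Bigr)^t\Bigl(\frac{128}{eq^2}\Bigr)^{(k-1)t}=e^{(2-k)t}\le 1. \]
Hence $r_k(4;t)>N>2^{-23(k-1)}\,t^{2k-1}/(\log t)^{4(k-1)}$. \qed

\section{Concluding remarks}

\noindent$\bullet$ {\bf Other incidence structures.} The edge count in Section~\ref{sec:graph} uses no algebra. Suppose we have $h$ points and $n\ge2$ lines, each with $d\ge 16\log n$ points, and that two lines share at most one point. The same proof gives a coloring for which every set $X$ of at least $16h/d$ lines satisfies $e(X)\ge d^2|X|^2/(16h)$. Random block constructions of this generality are applied to other graph Ramsey numbers by Conlon, Mattheus, Mubayi and Verstraete~\cite{CMMV}.

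\bigskip

\noindent$\bullet$ {\bf The logarithmic factor.} The term $n^\kappa$ in~\eqref{eq:prob} forces $t$ to have order at least $q\log^2 q$. The sharp bound of Chen~\cite{Ch} and Shangguan~\cite{Sh} corresponds to $t$ of order $q\log q$, and the present argument does not reach it. It would be interesting to have an equally short proof of that bound.

\begin{thebibliography}{99}
\bibitem{HIV} Han, Ihringer and Van Maldeghem, reference 16 of~\cite{Sh}; cited here from the account in Section~1 of that paper.
\end{thebibliography}

\end{document}
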